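\documentclass[12pt]{amsart}

\usepackage{amsthm,amssymb,amsmath,amsfonts}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\AG}{\mathfrak{A}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\ka}{\Bbbk}
\newcommand{\kka}{\overline{\Bbbk}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\tw}[2]{{}_{#1}#2}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}

\title{Quotients of the cyclotomic tori $T_{6p}$}
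\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T_n$ be the cyclotomic torus attached to a cyclic extension of degree $n$ of a field $\ka$. Rubin and Silverberg showed that the varieties behind the trace representation XTR and its proposed generalizations are quotients of $T_n$ by products of symmetric groups. We study the rationality problem for such quotients when $n=6p$, where $p\geqslant 5$ is a prime.

We prove that the quotient of $T_{6p}$ by any subgroup of $\SG_2\times\SG_3$ of order divisible by $3$ is $\ka$-rational, for every $p$ and every field $\ka$. In particular, the variety of traces of $T_{30}$ to the subfield of degree $10$ is $\ka$-rational. We also prove that the analogues of $T_{6p}$ with splitting groups $\SG_3\times\mathfrak{C}_p$ and $\mathfrak{C}_3\times\mathfrak{D}_{2p}$ are themselves $\ka$-rational. Both results rest on a birational model of the torus in which inversion becomes projective duality of plane polygons.
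\end{abstract}

\keywords{Rationality problems, algebraic tori, projective duality, Hermitian forms}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the rationality of certain algebraic tori, and of their quotients by finite groups, over an arbitrary field $\ka$. A variety is \textit{$\ka$-rational} if its function field is purely transcendental over $\ka$. It is \textit{stably $\ka$-rational} if its product with some affine space is $\ka$-rational.

Let $L/\ka$ be a cyclic extension of square-free degree $n$. The \textit{cyclotomic torus} $T_n$ is the subgroup of $R_{L/\ka}\Gm$ cut out by the conditions that the norm to every proper subfield of $L$ containing $\ka$ equals $1$. It has dimension $\varphi(n)$ and is stably $\ka$-rational, so it should be $\ka$-rational according to a conjecture of Voskresenskii (see \cite[\S\S 5, 6]{Vos98}). The basic positive result is due to Klyachko. An explicit proof was given by Florence and van Garrel~\cite{FG17}.

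\begin{theorem}[{\cite{Kly88}, \cite[\S 6.3]{Vos98}}]
\label{Klyachko}
Let $E$ and $F$ be separable extensions of $\ka$ of coprime degrees. Then the quotient of $R_{E\otimes F/\ka}\Gm$ by the subtorus generated by $R_{E/\ka}\Gm$ and $R_{F/\ka}\Gm$ is $\ka$-rational. In particular, $T_n$ is $\ka$-rational if $n$ is a product of two primes.
\end{theorem}

The first torus $T_n$ with three primes dividing $n$ is $T_{30}$. A birational parametrization of $T_{30}\times\A^2$ is constructed in~\cite{DGP05}.

A related problem came from cryptography. The system XTR \cite{LV00} replaces an element of $T_6$ by its characteristic polynomial over the quadratic subfield of $L$, and these polynomials form an affine plane. Rubin and Silverberg described the corresponding varieties for all $n$. Over a separable closure of $\ka$, a point of $T_n$ with $n=p_1\cdots p_r$ is an array of size $p_1\times\ldots\times p_r$ in which the product along every line parallel to an axis equals~$1$. The group $\SG_{p_1}\times\ldots\times\SG_{p_r}$ acts on such arrays, and the Galois action is twisted by cyclic shifts in the $r$ directions. So the quotient of $T_n$ by any normal subgroup of this group is defined over $\ka$. For a divisor $e$ of $n$, let $\Sigma_e$ be the product of the groups $\SG_p$ over the primes $p$ dividing $e$.

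\begin{theorem}[{\cite{RS03}, \cite{RS04}}]
\label{RS}
Let $L'$ be the intermediate field with $[L:L']=e$. The map sending a point of $T_n$ to its characteristic polynomial over $L'$ induces a birational map from $T_n/\Sigma_e$ onto its image.
\end{theorem}

Thus a general characteristic polynomial can be encoded by $\varphi(n)$ elements of $\ka$, with rational formulas in both directions, exactly when $T_n/\Sigma_e$ is $\ka$-rational. Bosma, Hutton and Verheul \cite{BHV02} conjectured specific encodings by the first few coefficients. Their conjectures were disproved in \cite{RS03} and \cite{RS04}, which leaves the question whether these quotients are $\ka$-rational at all. We know of no published answer for any $n$ with three prime divisors. We give the answer for $n=6p$ and $e=3$ or $6$, as a part of the following statement.

\begin{theorem}
\label{main}
Let $\ka$ be any field, $p\geqslant 5$ be a prime, and $T_{6p}$ be the cyclotomic torus of a cyclic extension $L/\ka$ of degree $6p$. Let $G$ be a subgroup of $\Sigma_6=\SG_2\times\SG_3$ whose order is divisible by $3$. Then $T_{6p}/G$ is $\ka$-rational.
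\end{theorem}

There are five such groups. All of them contain $\AG_3$ and are normal in $\Sigma_6$. For $G=\AG_3$ the theorem says that $T_{6p}$ is birationally a cyclic triple cover of $\Pro^{2p-2}_{\ka}$. For $e=3$ the characteristic polynomial has the form $X^3-sX^2+\overline{s}X-1$, where the bar is the involution of $L'$ over $\ka$. So it is determined by the trace, as in XTR, and Theorem \ref{RS} gives the following.

\begin{corollary}
The traces of the points of $T_{6p}$ to the subfield of degree $2p$ form a $\ka$-rational variety of dimension $\varphi(6p)$. The same holds for their characteristic polynomials over the subfield of degree $p$.
\end{corollary}

Our method also produces $\ka$-rational tori. For \'etale $\ka$-algebras $E$ and $F$ put
$$
T(E,F)=\left\{x\in R_{E\otimes F/\ka}\Gm \mid \Nm_{E\otimes F/E}(x)=1,\ \Nm_{E\otimes F/F}(x)=1\right\}.
$$
This torus is dual to the one in Theorem \ref{Klyachko}. The two are isomorphic when $E$ and $F$ are cyclic, but not in general. We call a separable extension of odd degree $m$ \textit{dihedral} if the Galois group of its normal closure is dihedral of order $2m$.

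\begin{theorem}
\label{dihedral}
Let $F$ and $E$ be separable extensions of a field $\ka$ of degrees $3$ and $m$, where $m\geqslant 5$ is prime to $6$. If one of them is cyclic and the other is dihedral, then $T(E,F)$ is $\ka$-rational.
\end{theorem}

For $m=p$ these tori have dimension $2p-2$ and a splitting field of degree $6p$, as $T_{6p}$ does.

\begin{remark}
We do not decide whether $T_{6p}$ itself is $\ka$-rational. Remark \ref{limit} shows where our argument stops.
\end{remark}

Section $2$ fixes notation and collects the known results that we need.

In Section $3$ we show that the split form of $T_{6p}$ is birational to the moduli space of pairs consisting of a $p$-gon and a triangle in the projective plane. Inversion on the torus corresponds to projective duality, and $\AG_3$ acts only on the triangle.

In Section $4$ we construct a birational map from triangles with cyclically ordered vertices to triangles with ordered vertices. It depends on an auxiliary point and line, and it commutes with duality.

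In Section $5$ we extract such a point and line from the polygon and prove Theorem~\ref{main}.

In Section $6$ we describe the twisted varieties of triangles by Hermitian forms and prove Theorem \ref{dihedral}.

\begin{notation}
The field $\ka$ has any characteristic and may be finite. Its separable closure is $\kka$, and $\Gal=\Gal(\kka/\ka)$. Birational equivalence over the ground field is denoted by $\approx$. From now on $m\geqslant 5$ is an integer prime to $6$. The index $a$ always runs over $\Z/3$. For $x,y\in\kka^3$ we put $\langle x,y\rangle=\sum x_ay_a$.
\end{notation}

\section{Preliminaries}

\subsection{Twists}

Let a finite group $\Gamma$ act on a quasi-projective variety $X$ over $\ka$, and let $\phi:\Gal\rightarrow\Gamma$ be a continuous homomorphism. The \textit{twist} $\tw{\phi}{X}$ is the $\ka$-form of $X$ in which $\gamma\in\Gal$ acts on $X(\kka)$ by $x\mapsto\phi(\gamma)\gamma(x)$. A $\Gamma$-equivariant birational map induces a birational map of twists. Elements of $\Gamma$ that commute with the image of $\phi$ act on $\tw{\phi}{X}$. The twist of a finite $\Gamma$-set is the spectrum of an \'etale algebra.

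\subsection{Groups}

We use the following sets and groups:

\begin{itemize}
\item $I=\Z/2m\Z$ and $J=\left(\frac12+\Z\right)/2m\Z$;
\item $J_+$ and $J_-$ are the images in $J$ of $\frac12+2\Z$ and $-\frac12+2\Z$;
\item $\overline{J}$ is the quotient of $J$ by the shift $j\mapsto j+m$;
\item $D$ is the dihedral group of order $4m$, acting on $I$ and $J$ by the maps $i\mapsto\pm i+c$ with $c\in\Z$;
\item $\rho\in D$ is the shift $i\mapsto i+1$, and $\iota=\rho^m$ is the central involution of $D$;
\item $\varepsilon:D\rightarrow\{\pm1\}$ is the character whose value is $-1$ on the elements that interchange $J_+$ and $J_-$;
\item $\SG_3$ is the permutation group of $\Z/3$, and $\tau\in\SG_3$ is the transposition $a\mapsto -a$.
\end{itemize}

Since $m$ is odd, $J\cong\{J_+,J_-\}\times\overline{J}$ as a $D$-set. The character $\varepsilon$ takes the value $-1$ on $\rho$, on $\iota$ and on the reflection $i\mapsto -i$.

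\subsection{Tori}

Consider the split tori
$$
H=\Big\{t\in\Gm^I \;\Big|\; t_it_{i+m}=1\text{ for all }i,\ \prod_{i\text{ even}}t_i=1\Big\},
$$
$$
Z=\left\{(h_0,h_1,h_2)\in H^3\mid h_0h_1h_2=1\right\}.
$$
The group $D$ acts on $H$ by permuting the coordinates, and $\iota$ acts by inversion. The group $D\times\SG_3$ acts on $Z$.

As $I\cong\Z/2\times\Z/m$, the torus $Z$ consists of the arrays of size $2\times3\times m$ with all line products equal to $1$. So for $m=p$ we have
\begin{equation}
\label{T6p}
T_{6p}=\tw{(\phi,\psi)}{Z},\qquad \Sigma_6=\langle\iota\rangle\times\SG_3,
\end{equation}
where $\phi:\Gal\rightarrow\langle\rho\rangle$ and $\psi:\Gal\rightarrow\AG_3$ are the surjections defined by the subfields of $L$ of degrees $2p$ and $3$.

The next lemma is essentially a case of Theorem \ref{Klyachko}. We give a proof in the spirit of~\cite{FG17}, since we need to follow the action of $\iota$.

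\begin{lemma}
\label{Hrational}
Let $\phi:\Gal\rightarrow D$ be a homomorphism whose image contains $\rho^2$. Then $\tw{\phi}{H}$ is $\iota$-equivariantly birational to a $\ka$-vector space with a linear action of $\iota$.
\end{lemma}

\begin{proof}
Let $H'$ be the quotient of $\{s\in\Gm^J\mid s_js_{j+m}=1\}$ by the subgroup $\Gm$ of points with coordinates $z$ on $J_+$ and $z^{-1}$ on $J_-$. The formula $t_i=s_{i-1/2}\,s_{i+1/2}$ defines a $D$-equivariant homomorphism $H'\rightarrow H$.

It is an isomorphism. Indeed, given $t\in H$ and $s_{1/2}$, this formula determines all $s_j$ recursively, and the recursion closes up because $\prod t_i^{(-1)^i}=1$. The products $r_j=s_js_{j+m}$ satisfy $r_jr_{j+1}=1$ and $r_{j+m}=r_j$, so they have a common value $r$ with $r^2=1$. Also $r^m=\prod_{i\text{ even}}t_i=1$. Hence $r=1$.

Let $K$ be the quadratic \'etale algebra defined by $\varepsilon\phi$, and $E$ be the algebra defined by the action on $\overline{J}$. By assumption $E$ is a field, say $E=\ka(\vartheta)$. The torus $\tw{\phi}{H'}$ is the quotient of $\{s\in E\otimes K\mid s\overline{s}=1\}$ by $\{z\in K\mid z\overline{z}=1\}$. Write $m=2l+1$, and regard $\Pro^l_K$ as the space of polynomials of degree at most $l$ up to a factor. Consider the map
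$$
R_{K/\ka}\Pro^l_K\dashrightarrow\tw{\phi}{H'},\qquad f\mapsto f(\vartheta)/\overline{f}(\vartheta).
$$
Over $\kka$ it sends a pair of polynomials $(f,g)$ to the class in $\Gm^m/\Gm$ of the values $s_j=f(\vartheta_j)/g(\vartheta_j)$, where $\vartheta_j$ are the conjugates of $\vartheta$. If $(f_1,g_1)$ is any solution of the linear system $f_1(\vartheta_j)=s_jg_1(\vartheta_j)$, then $f_1g-fg_1$ has $m$ roots and degree less than $m$, so it is zero. For general $(f,g)$ this makes $(f_1,g_1)$ proportional to $(f,g)$. Thus the map has a rational left inverse. It is birational, since both varieties have dimension $m-1$.

Under this map $\iota$ corresponds to the conjugation of $K$, which is $\ka$-linear on the open subset $R_{K/\ka}\A^l_K$.
\end{proof}

\subsection{Invariants and quadratic forms}

The three results below hold in every characteristic.

\begin{theorem}[{\cite{Miy71}}]
\label{Miyata}
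The quotient of $\A^n_{\ka}$ by a finite group of upper triangular matrices with entries in $\ka$ is $\ka$-rational.
\end{theorem}

\begin{theorem}[{\cite{Mas55}, see also \cite[Section 2]{HK10}}]
\label{Masuda}
Let $\sigma_1$, $\sigma_2$, $\sigma_3$ be the elementary symmetric functions of independent variables $\mu_0$, $\mu_1$, $\mu_2$. Put $\nu=\sigma_1^2-3\sigma_2$ and
$$
y_1=\frac{\sum\mu_a^2\mu_{a+1}-3\sigma_3}{\nu},\qquad y_2=\frac{\sum\mu_a^2\mu_{a-1}-3\sigma_3}{\nu}.
$$
Then $\ka(\mu_0,\mu_1,\mu_2)^{\AG_3}=\ka(\sigma_1,y_1,y_2)$, and
$$
\sigma_2=\sigma_1(y_1+y_2)-3\left(y_1^2-y_1y_2+y_2^2\right),\qquad \sigma_3=\sigma_1y_1y_2-\left(y_1^3+y_2^3\right).
$$
\end{theorem}

\begin{theorem}[{Springer, see \cite[Corollary 18.5]{EKM08}}]
\label{Springer}
A quadratic form that becomes isotropic over a field extension of odd degree is isotropic.
\end{theorem}

\section{Polygons}

We list the vertices and the sides of a polygon in one cyclic sequence, as Fuchs and Tabachnikov do in \cite{FT09}. Projective duality is then a shift of indices.

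\begin{definition}
A \textit{polygon} is a family $w=(w_j)_{j\in J}$ of points of $\Pro^2$ such that $\langle w_j,w_{j+1}\rangle=0$ for all $j$, any three members with indices in $J_+$ are linearly independent, and so are any three with indices in $J_-$. We regard $w_j$ as a \textit{vertex} for $j\in J_+$, and as the equation of a \textit{side} for $j\in J_-$.
\end{definition}

Let $P$ be the variety of polygons. A polygon is determined by its vertices, and this identifies $P$ with a dense open subset of $(\Pro^2)^m$. An element $g\in\PGL_3$ acts on the vertices by $g$ and on the sides by the inverse transpose of $g$. The group $D$ acts by permuting the indices. This gives an action of $\PGL_3\rtimes D$, where $d\in D$ acts on $\PGL_3$ trivially if $\varepsilon(d)=1$ and by the inverse transpose otherwise. Any four vertices form a projective frame, so
$$
P\rightarrow B=P/\PGL_3
$$
is a trivial $\PGL_3$-torsor.

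\begin{definition}
A \textit{triangle} is an ordered triple $\pi=(\pi_0,\pi_1,\pi_2)$ of idempotent $3\times3$ matrices of rank one such that $\pi_a\pi_b=0$ for $a\neq b$.
\end{definition}

Let $Y$ be the variety of triangles. Let $\PGL_3\rtimes D$ act on matrices as follows: $\PGL_3$ acts by conjugation, and $d\in D$ acts trivially if $\varepsilon(d)=1$ and by transposition otherwise. The induced action on $Y$ commutes with the action of $\SG_3$ that permutes the $\pi_a$. Therefore $D\times\SG_3$ acts on the variety
$$
X=(P\times Y)/\PGL_3.
$$

\begin{proposition}
\label{model}
There is a birational map $X\dashrightarrow Z$ over $\ka$ that commutes with $D\times\AG_3$ and transforms the action of $\tau$ on $X$ into the action of $\iota\tau$ on $Z$.
\end{proposition}

Let $S=\Gm^3/\Gm$. We view $S$ both as the diagonal torus of $\PGL_3$ and as an open subset of $\Pro^2$ with coordinatewise multiplication. Let $\Lambda\subset S$ be the curve on which the sum of the coordinates is zero. Let $S^{\circ}\subset S$ be the open set of points with pairwise distinct coordinates. The following lemma is the split form of the usual parametrization of $T_6$ (cf.~\cite{RS03}).

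\begin{lemma}
\label{ratio}
The map $(u,u')\mapsto u/u'$ is an isomorphism from the complement of the diagonal in $\Lambda\times\Lambda$ onto $S^{\circ}$.
\end{lemma}

\begin{proof}
Put $s=u/u'$. The vector $u'$ is orthogonal to the non-proportional vectors $(1,1,1)$ and $s$. So up to a common factor $u'_a=s_{a+1}-s_{a-1}$. In particular $s\in S^{\circ}$. This formula and $u=su'$ define the inverse map.
\end{proof}

\begin{proof}[Proof of Proposition \ref{model}]
The group $\PGL_3$ is transitive on $Y$. The triangle of diagonal idempotents has stabilizer $S$ and is fixed by $D$. Hence $X=P/S$, where $D$ permutes the indices $j$ and $\SG_3$ permutes the three coordinates of all $w_j$ simultaneously.

Let $\widetilde{P}\subset(\Pro^2)^J$ be the closed subscheme given by the equations $\langle w_j,w_{j+1}\rangle=0$. It contains $P$ as an open subset. For $w\in\widetilde{P}\cap S^J$ and $i\in I$ put
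$$
u_i=w_{i-1/2}\,w_{i+1/2}\in S.
$$
The equations of $\widetilde{P}$ say precisely that all $u_i$ lie in $\Lambda$. The $u_i$ are invariant under $S$, since $s\in S$ multiplies the vertices by $s$ and the sides by $s^{-1}$. The family $u=(u_i)$ belongs to
$$
W=\Big\{u\in\Lambda^I\;\Big|\;\prod_{i\text{ even}}u_i=\prod_{i\text{ odd}}u_i\Big\},
$$
because both products equal $\prod_j w_j$. Conversely, for $u\in W$ and any $w_{1/2}\in S$, the recursion $w_{i+1/2}=u_i/w_{i-1/2}$ closes up after $2m$ steps. Thus
$$
\widetilde{P}\cap S^J\cong S\times W,
$$
and $S$ acts by translations on the first factor.

Let $W^{\circ}\subset W$ be the open subset where $u_i\neq u_{i+m}$ for all $i$. Put $s_i=u_i/u_{i+m}$. Since $m$ is odd, the equation of $W$ reads $\prod_{i\text{ even}}s_i=1$. By Lemma \ref{ratio} the map $u\mapsto(s_i)$ is an isomorphism of $W^{\circ}$ onto a dense open subset of the torus
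$$
Z'=\Big\{s\in S^I\;\Big|\;s_is_{i+m}=1\text{ for all }i,\ \prod_{i\text{ even}}s_i=1\Big\}.
$$

So $P$ and $S\times W^{\circ}$ are irreducible open subsets of $\widetilde{P}$. They meet. Indeed, on $P$ the point $u_i$ is a non-constant function of two adjacent vertices, and the pairs of vertices corresponding to $i$ and $i+m$ are disjoint, as $m\geqslant 5$. We obtain a birational map $P/S\dashrightarrow Z'$, which commutes with $D\times\SG_3$ by construction.

Finally, the map $s\mapsto(s_{a+1}/s_{a-1})_a$ is an isomorphism of $S$ onto the torus of triples with product $1$. It commutes with $\AG_3$ and transforms $\tau$ into the composition of $\tau$ with inversion. Applying it to every $s_i$, we get an isomorphism $Z'\cong Z$ that has the required properties.
\end{proof}

\section{Triangles}

Let $\Omega$ be the variety of idempotent $3\times3$ matrices of rank one. Such a matrix is the same as a point of $\Pro^2$ together with a line not passing through it. Transposition interchanges the point and the line. The group $\PGL_3$ is transitive on $\Omega$.

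\begin{proposition}
\label{triangles}
There is a birational map
$$
\Psi:\Omega\times(Y/\AG_3)\dashrightarrow\Omega\times Y
$$
over $\ka$ that commutes with the projections to $\Omega$, with $\PGL_3$, with transposition of matrices, and with $\tau$.
\end{proposition}

We start with two computations in the notation of Theorem \ref{Masuda}. Put $d_a=\mu_a-\mu_{a+1}$ and $\Delta=d_0d_1d_2$.

\begin{lemma}
\label{identities}
One has
$$
\sum\frac{\mu_a}{(\mu_a-\mu_{a+1})(\mu_a-\mu_{a-1})}=0,\qquad \sum\frac{1}{d_a}=-\frac{\nu}{\Delta},\qquad \sum\frac{\mu_a}{d_a^2}=\frac{\nu^2y_1}{\Delta^2}.
$$
\end{lemma}

\begin{proof}
After clearing denominators the identities become
$$
\sum\mu_ad_{a+1}=0,\qquad \sum d_ad_{a+1}=-\nu,
$$
$$
\sum\mu_a(d_{a+1}d_{a-1})^2=\nu\left(\sum\mu_a^2\mu_{a+1}-3\sigma_3\right).
$$
The first two are immediate. The second one and $\sum d_a=0$ give $\sum(d_{a+1}d_{a-1})^2=\nu^2$. If we add $c$ to every $\mu_a$, then $d_a$ and $\nu$ do not change, and both sides of the third identity increase by $c\nu^2$. So we may assume that $\mu_0=0$. Then the left side is
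$$
\mu_1^3\mu_2^2+\mu_1^2\mu_2(\mu_1-\mu_2)^2=\left(\mu_1^2-\mu_1\mu_2+\mu_2^2\right)\mu_1^2\mu_2,
$$
which is the right side.
\end{proof}

Let $\Pi$ be the affine plane $\lambda_0+\lambda_1+\lambda_2=1$. On $\Pi$ we put $\mu_a=1/\lambda_a$, so that its equation becomes $\sigma_2/\sigma_3=1$. A general line through the origin meets $\Pi$ in one point. Hence a non-zero homogeneous rational function of $\mu_0$, $\mu_1$, $\mu_2$ restricts to a non-zero function on $\Pi$, and $\ka(\Pi)$ is identified with the field of homogeneous functions of degree zero.

\begin{lemma}
\label{plane}
One has $\ka(\Pi)^{\AG_3}=\ka(y_1,y_2)$.
\end{lemma}

\begin{proof}
Consider first independent variables $\mu_a$. By Theorem \ref{Masuda} the ratio $\sigma_2/\sigma_3$ is a fractional linear function of $\sigma_1$ over $\ka(y_1,y_2)$. Its determinant is
$$
-(y_1+y_2)\left(y_1^3+y_2^3\right)+3y_1y_2\left(y_1^2-y_1y_2+y_2^2\right)=-\left(y_1^2-y_1y_2+y_2^2\right)^2\neq0.
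$$
So the field of $\AG_3$-invariants is generated by $y_1$, $y_2$ and $\sigma_2/\sigma_3$. These functions are homogeneous of degrees $1$, $1$ and $-1$. Therefore the invariants of degree zero are generated by $y_1\sigma_2/\sigma_3$ and $y_2\sigma_2/\sigma_3$, whose restrictions to $\Pi$ are $y_1$ and $y_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{triangles}]
Define a map
$$
\lambda:\Omega\times Y\rightarrow\Pi,\qquad \lambda_a(v,\pi)=\Tr(v\pi_a).
$$
It is $\PGL_3$-invariant and $\SG_3$-equivariant. Write $v=x\otimes\ell$, where $x$ is a vector and $\ell$ is a linear form with $\ell(x)=1$. Put $x_a=\pi_ax$. Then $x=\sum x_a$ and $\ell(x_a)=\lambda_a$.

Assume that all $\lambda_a$ are non-zero. Then $x_0$, $x_1$, $x_2$ is a basis, determined by $(v,\pi)$ up to a common factor. In this basis the matrices of $v$ and $\pi_a$ depend only on $\lambda$. It follows that $\lambda$ is a trivial $\PGL_3$-torsor over the set $\lambda_0\lambda_1\lambda_2\neq0$.

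Let $q$ be the symmetric bilinear form for which this basis is orthogonal and $q(x_a,x_a)=\lambda_a$. Then $\ell=q(x,\cdot)$ and $q(x,x)=1$. Thus $v$ and $\pi_a$ are the $q$-orthogonal projections onto the lines spanned by $x$ and $x_a$. For general $\lambda$ put
$$
f_1=\sum\frac{\mu_a}{\mu_a-\mu_{a+1}}\,x_a,\qquad f_2=\sum\frac{\mu_a}{\mu_a-\mu_{a-1}}\,x_a.
$$
These vectors do not change under cyclic permutations of the $\pi_a$, and $\tau$ interchanges them. Lemma \ref{identities} gives
$$
q(f_1,f_2)=0,\qquad q(f_1,x)=-\frac{\nu}{\Delta},\qquad q(f_1,f_1)=\frac{\nu^2y_1}{\Delta^2}\neq0.
$$
Applying $\tau$, we get $q(f_2,x)=\nu/\Delta$ and $q(f_2,f_2)=\nu^2y_2/\Delta^2\neq0$.

Let $\pi'_1$ and $\pi'_2$ be the $q$-orthogonal projections onto the lines spanned by $f_1$ and $f_2$, and put $\pi'_0=1-\pi'_1-\pi'_2$. Then $\pi'$ is a triangle, and it does not depend on the scaling of $x$. Set
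$$
\Psi(v,\pi)=(v,\pi').
$$
This is a rational map on $\Omega\times(Y/\AG_3)$, and it commutes with $\PGL_3$ and $\tau$.

The operators $v$, $\pi_a$ and $\pi'_a$ are all self-adjoint for $q$. So on each of them transposition agrees with conjugation by one and the same element of $\PGL_3$, namely the matrix of $q$ in the standard basis. Since $\Psi$ commutes with $\PGL_3$, it commutes with transposition.

It remains to check that $\Psi$ is birational. For $b=1,2$ we have
$$
\Tr(v\pi'_b)=\frac{q(f_b,x)^2}{q(f_b,f_b)}=\frac{1}{y_b}.
$$
By Lemma \ref{plane} the map $\Pi/\AG_3\dashrightarrow\Pi$ induced by $\Psi$ is birational. The source and the target of $\Psi$ are generically $\PGL_3$-torsors over $\Pi/\AG_3$ and $\Pi$, because $\AG_3$ acts faithfully on $\Pi$. A morphism of torsors is an isomorphism, so $\Psi$ is birational.
\end{proof}

\section{Quotients}

In this section $\phi:\Gal\rightarrow\langle\rho\rangle$ is a surjective homomorphism. To apply Proposition \ref{triangles} to $X$, we attach a point of $\Omega$ to a general polygon. We use the normalization of vertices familiar from the theory of the pentagram map (see \cite[Section 4]{OST10}).

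\begin{lemma}
\label{covariant}
There is a rational map $v:\tw{\phi}{P}\dashrightarrow\tw{\phi}{\Omega}$ defined over $\ka$ that commutes over $\kka$ with $\PGL_3$ and with $\iota$.
\end{lemma}

\begin{proof}
Call a choice of vectors $\widetilde{w}_j$ representing the vertices of a polygon \textit{balanced} if $\det(\widetilde{w}_{j-2},\widetilde{w}_j,\widetilde{w}_{j+2})$ does not depend on $j\in J_+$. Rescaling the vectors multiplies the family of determinants by the image of the scalars under an endomorphism of $\Gm^m$. Consider the induced endomorphism of $\Gm^m/\Gm$. On the cocharacter lattice
$$
\Z[t]/\left(1+t+\ldots+t^{m-1}\right)
$$
it is multiplication by $t^{-1}(1+t+t^2)$. This element is a unit: if $r>0$ and $3r\equiv1\pmod m$, then $1+t^3+\ldots+t^{3(r-1)}$ is inverse to $1+t+t^2$. Therefore a balanced choice exists, is unique up to a common factor, and is given by rational formulas. The same applies to the sides.

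For $c\in\A^{\overline{J}}$ and $w\in P$ take balanced representatives and put
$$
x(c,w)=\sum_{j\in J_+}c_j\widetilde{w}_j,\qquad \ell(c,w)=\sum_{j\in J_-}c_j\widetilde{w}_j.
$$
Each of these vectors is defined up to a factor. If $\langle x,\ell\rangle\neq0$, they give a point $v(c,w)\in\Omega$. This construction commutes with $\PGL_3$. Applying $\rho$ to both $c$ and $w$ interchanges $x$ and $\ell$, so $v(\rho c,\rho w)=\rho\,v(c,w)$. Hence $v$ can be twisted by $\phi$. Note also that $\iota c=c$.

The twist of $\A^{\overline{J}}$ is a $\ka$-vector space $E$. It is enough to find $c\in E$ such that $\langle x(c,w),\ell(c,w)\rangle\neq0$ for some $w\in P(\kka)$. For fixed $w$ and fixed representatives, this expression is a quadratic form in $c$. The coefficient of $c_j^2$ is $\langle\widetilde{w}_j,\widetilde{w}_{j+m}\rangle$. It is non-zero, since no three vertices are collinear. A non-zero quadratic form on $E\otimes\kka$ cannot vanish on all vectors of a basis of $E$ and on all their pairwise sums. This gives the required~$c$.
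\end{proof}

\begin{proposition}
\label{selfquotient}
There is a birational map $\tw{\phi}{Z}/\AG_3\dashrightarrow\tw{\phi}{Z}$ over $\ka$ that commutes with $\iota$ and $\tau$.
\end{proposition}

\begin{proof}
The map $v$ of Lemma \ref{covariant} is dominant, because $\PGL_3$ is transitive on $\Omega$. So we can pull back the map $\Psi$ of Proposition \ref{triangles} along $v$. Over $\kka$ we get a birational map
$$
P\times(Y/\AG_3)\dashrightarrow P\times Y
$$
over $P$. It commutes with $\PGL_3$, $\iota$, $\tau$ and the Galois action twisted by $\phi$. Passing to the quotients by $\PGL_3$, we get a birational map $\tw{\phi}{X}/\AG_3\dashrightarrow\tw{\phi}{X}$ over $\ka$ that commutes with the group $\langle\iota,\tau\rangle$. By Proposition \ref{model} we may replace $X$ by $Z$ on both sides.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $m=p$ and write $T_{6p}$ as in \eqref{T6p}. The group $G$ contains $\AG_3$, which is the image of $\psi$. Thus $T_{6p}/G=\tw{\phi}{Z}/G$. Put $G'=G\cap\langle\iota,\tau\rangle$. This group maps isomorphically onto $G/\AG_3$, so Proposition \ref{selfquotient} gives
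$$
T_{6p}/G=\left(\tw{\phi}{Z}/\AG_3\right)/G'\approx\tw{\phi}{Z}/G'.
$$

The projection $(h_0,h_1,h_2)\mapsto(h_1,h_2)$ identifies $\tw{\phi}{Z}$ with $\tw{\phi}{H}\times\tw{\phi}{H}$, where $\tau$ interchanges the factors and $\iota$ acts on both. By Lemma \ref{Hrational} this action is birational to a linear action on a $\ka$-vector space. Commuting involutions have eigenvalues $\pm1$, so they are simultaneously triangular in some basis over $\ka$. Hence $\tw{\phi}{Z}/G'$ is $\ka$-rational by Theorem~\ref{Miyata}.
\end{proof}

\section{Dihedral extensions}

To prove Theorem \ref{dihedral}, we compare twists of the fibration $X\rightarrow B$ that have the same base and different cubic algebras.

\subsection{Hermitian forms}

Let $K/\ka$ be a separable quadratic field extension, $(V,h)$ be a non-degenerate Hermitian space of dimension $3$ over $K$, and $F$ be a cubic \'etale $\ka$-algebra. Denote by $Y(h,F)$ the $\ka$-variety of actions of $F$ on $V$ by self-adjoint operators that make $V$ a free $F\otimes K$-module of rank one. It is a form of $Y$. The \textit{discriminant algebra} of $F$ is the quadratic \'etale algebra defined by the sign of the Galois action on the three homomorphisms $F\rightarrow\kka$.

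Theorem \ref{Springer} applies to Hermitian forms, through the quadratic form $h(x,x)$ on the underlying $\ka$-space.

\begin{lemma}
\label{hermitian}
The following assertions hold.
\begin{enumerate}
\item If $h$ is isotropic, then $Y(h,F)$ is $\ka$-rational.
\item If the discriminant algebra of $F$ is $K$, then $Y(h,F)\approx Y(h,\ka\times K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an invertible $\lambda\in F$, let $h_{\lambda}(x,y)=\Tr_{F\otimes K/K}(\lambda x\overline{y})$. These are exactly the non-degenerate Hermitian forms on $F\otimes K$ for which $F$ acts by self-adjoint operators. Fix a non-zero vector $v\in V$ and put $b=h(v,v)$. For a general point of $Y(h,F)$ the vector $v$ generates $V$ over $F\otimes K$. Therefore $Y(h,F)$ is birational to the variety $Y'$ of pairs $(\lambda,f)$, where
$$
f:(F\otimes K,h_{\lambda})\rightarrow(V,h)
$$
is an isometry with $f(1)=v$.

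Choose bases of $F$ and $V$, and put $z=\det f$. Comparing Gram determinants, we see that $(\lambda,z)$ lies in the threefold
$$
C=\left\{(\lambda,z)\in F\times K\mid \Tr_{F/\ka}(\lambda)=b,\ \Nm_{F/\ka}(\lambda)=c\Nm_{K/\ka}(z)\neq0\right\}
$$
for a constant $c\in\ka^*$. The map $Y'\rightarrow C$ is a torsor under the stabilizer $G_v$ of $v$ in $\mathrm{SU}(h)$. Indeed, over $\kka$ this amounts to the transitivity of $\mathrm{SL}_3$ on the pairs consisting of a non-zero vector and a non-zero linear form with a given value on it.

(1) Choose $v$ with $b=0$. Then $G_v$ is the unipotent radical of a Borel subgroup defined over $\ka$. It is a split unipotent group of dimension $3$, so $Y'\approx C\times\A^3$. The classes of $\lambda$ and $z$ up to scalars define a map $C\rightarrow\Pro^1\times\Pro^1$. Its generic fibre is a curve $s^3=\alpha t^2$ in $\Gm^2$, which is rational. Hence $Y'$ is $\ka$-rational.

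(2) Choose $v$ with $b\neq0$. Then $G_v=\mathrm{SU}(v^{\perp})$. This group acts simply transitively on the affine quadric
$$
Q=\left\{\eta\in v^{\perp}\mid h(\eta,\eta)=-b\right\}.
$$
We claim that $Y'\approx\Pro^3\times Q$. This proves the assertion, since $Q$ does not depend on $F$, and $\ka\times K$ also has discriminant algebra $K$.

Let $(\lambda,z)$ be the generic point of $C$. After an extension of $\ka$ of degree $1$ or $3$ we have $F\cong\ka\times K$. Then $F\otimes K$ contains a non-zero idempotent $e$ with $e\overline{e}=0$, and $h_{\lambda}(e,e)=0$. By Theorem \ref{Springer} the form $h_{\lambda}$ is isotropic over $\ka(C)$.

It follows that there is a vector $\xi\in1^{\perp}$ over $\ka(C)$ with $h_{\lambda}(\xi,\xi)=-b$. Indeed, either some isotropic vector has the form $1+\xi$ with $\xi\in1^{\perp}$, or the plane $1^{\perp}$ is hyperbolic and represents every scalar. The map $f\mapsto f(\xi)$ is a morphism of $G_v$-torsors from the generic fibre of $Y'\rightarrow C$ to $Q\otimes\ka(C)$. Thus $Y'\approx C\times Q$.

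Now put $\mu=\lambda^{-1}$ and $z'=z^{-1}$, and let $\sigma_2(\mu)$ be the second elementary symmetric function of the conjugates of $\mu$. The equations of $C$ become
$$
c\,\sigma_2(\mu)=b\Nm_{K/\ka}(z'),\qquad \sigma_2(\mu)=b\Nm_{F/\ka}(\mu).
$$
The first equation defines a smooth quadric in $\Pro^4$. The second one singles out exactly one non-zero point on a general line of the cone over it. So $C$ is birational to this quadric. Over an extension of degree $1$ or $3$ the quadric has a point, where $z'=0$ and $\mu$ is an idempotent of rank one. By Theorem \ref{Springer} it has a $\ka$-point. Hence $C$ is $\ka$-rational, and the claim follows.
\end{proof}

\subsection{Twisted fibrations}

Let $\phi:\Gal\rightarrow D$ be a homomorphism such that $\varepsilon\phi$ is non-trivial, and let $K$ be the corresponding quadratic field. Let $\ka'$ be the function field of $\tw{\phi}{B}$, and put $K'=K\otimes\ka'$.

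\begin{lemma}
\label{fibre}
There is a non-degenerate Hermitian form $h$ of dimension $3$ over $K'/\ka'$ with the following property. For any homomorphism $\psi:\Gal\rightarrow\SG_3$ with cubic algebra $F$, the generic fibre of $\tw{(\phi,\psi)}{X}\rightarrow\tw{\phi}{B}$ is $Y(h,F\otimes\ka')$. If the image of $\phi$ preserves the set of even elements of $I$, then $h$ is isotropic.
\end{lemma}

\begin{proof}
The twist of $\PGL_3$ by $\phi$ is the automorphism group of the $K$-algebra of $3\times3$ matrices with the involution given by the conjugate transpose. The generic fibre of $\tw{\phi}{P}\rightarrow\tw{\phi}{B}$ is a torsor under this group. So it defines a central simple $K'$-algebra $A$ of degree $3$ with a unitary involution (see \cite[\S 29]{KMRT98}). Twisting by $\phi$ and by this torsor turns the space of matrices into the space of symmetric elements of $A$. Hence the generic fibre in question parametrizes the homomorphisms from $F$ to $A$ with symmetric image that send the three geometric idempotents of $F$ to idempotents of rank one.

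Over $K'$ the Galois action preserves $J_+$. So the vertices of the polygon give a zero-cycle of degree $m$ on the Severi--Brauer surface of $A$. As $m$ is prime to $3$, the algebra $A$ is split. Its involution is then adjoint to a Hermitian form $h$, which does not depend on $\psi$. This proves the first assertion.

The same twisting turns the variety of incident pairs of a point and a line into the variety of isotropic lines of $h$. Each $i\in I$ gives an incident pair $\{w_{i-1/2},w_{i+1/2}\}$. If the set of even $i$ is Galois invariant, these $m$ pairs give a zero-cycle of odd degree on the variety of isotropic lines. Then $h$ is isotropic by Theorem \ref{Springer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dihedral}]
Label the embeddings of $E$ by the even elements of $I$, so that the Galois action is given by a homomorphism $\phi_E$ to the subgroup of $D$ formed by the maps $i\mapsto\pm i+2c$. Its image contains $\rho^2$. Let $\psi:\Gal\rightarrow\SG_3$ correspond to $F$, and let $\chi:\Gal\rightarrow\Z/2$ be its parity. Then $T(E,F)=\tw{(\phi_E,\psi)}{Z}$. By Proposition \ref{model},
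$$
T(E,F)\approx\tw{(\phi,\psi)}{X},\qquad\text{where }\phi=\phi_E\,\iota^{\chi}.
$$
Exactly one of the characters $\varepsilon\phi_E$ and $\chi$ is non-trivial. So $\varepsilon\phi$ is non-trivial, and Lemma~\ref{fibre} applies.

Suppose that $F$ is cyclic and $E$ is dihedral. Then $\phi=\phi_E$, so $h$ is isotropic. By Lemma~\ref{hermitian}(1) both $\tw{(\phi,\psi)}{X}$ and $\tw{(\phi,1)}{X}$ are birational to $\tw{\phi}{B}\times\Pro^6$. Therefore
$$
T(E,F)\approx\tw{(\phi,1)}{X}\approx\tw{\phi}{H}\times\tw{\phi}{H},
$$
and this variety is $\ka$-rational by Lemma \ref{Hrational}.

Suppose that $E$ is cyclic and $F$ is dihedral. Then $K$ is the discriminant algebra of $F$. Put $\psi'=\tau^{\chi}$. This homomorphism has the same parity as $\psi$, and its cubic algebra is $\ka\times K$. By Lemma \ref{hermitian}(2) and Proposition \ref{model},
$$
T(E,F)\approx\tw{(\phi,\psi')}{X}\approx\tw{(\phi_E,\psi')}{Z}\cong R_{K/\ka}\left(\tw{\phi_E}{H}\otimes K\right).
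$$
The torus $\tw{\phi_E}{H}$ is $\ka$-rational by Lemma \ref{Hrational}, so this Weil restriction is $\ka$-rational too.
\end{proof}

\begin{remark}
\label{limit}
Proposition \ref{model} and Lemma \ref{fibre} also present $T_{6p}$ as a fibration over $\tw{\phi}{B}$ with generic fibre $Y(h,F\otimes\ka')$. Here $F$ is cyclic, so its discriminant algebra is not $K$. Moreover, $\rho$ does not preserve the even elements of $I$, so we get no isotropic vector of $h$. Thus we can use neither part of Lemma \ref{hermitian}.
\end{remark}

\end{document}
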